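\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Lo}[1]{\Lambda^{#1}_u(w)}

\title[The maximal operator on weighted Lorentz spaces]{The maximal operator on weighted Lorentz spaces: the endpoint inequality and conditions on a single cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carro, Raposo and Soria characterized the boundedness of the Hardy--Littlewood maximal operator $M$ on $\Lo{p}$ by a condition on finite families of cubes. We prove that the limiting form of their condition characterizes $M:\Lo{1}\to\Lo{1,\infty}$. This completes the description of $M:\Lo{p,r}\to\Lo{p,s}$ for all indices and all weights. When $\Lo{1}$ is normed, the weak-type norm is at most $C_nA^{3/2}$, where $A$ is the norm on characteristic functions, and the exponent $3/2$ is optimal. We also characterize the strong-type inequality by a condition on one cube at a time, required off an exceptional set.
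\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to finish the description of the weights for which the Hardy--Littlewood maximal operator
$$
Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f(y)|\,dy,\qquad x\in\R^n,
$$
is bounded between the weighted Lorentz spaces
\begin{equation}\label{general}
M:\Lo{p,r}\longrightarrow\Lo{p,s},\qquad 0<p<\infty,\quad 0<r,s\le\infty .
\end{equation}
(The notation is collected at the end of this section.) Two instances of the case $r=s=p$ are classical. For $w=1$ the answer is Muckenhoupt's class $A_p$ (\cite{Mu}), and for $u=1$ it is the class $B_p$ of Ari\~no and Muckenhoupt (\cite{AM}). Carro, Raposo and Soria found the common generalization. Let $[u,w]_q\in[1,\infty]$ be the best constant in
\begin{equation}\label{families}
\frac{W\big(u\big(\bigcup_jQ_j\big)\big)}{W\big(u\big(\bigcup_jE_j\big)\big)}\le C\max_j\Big(\frac{|Q_j|}{|E_j|}\Big)^q,
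\end{equation}
taken over all finite families of cubes $Q_j$ and sets $E_j\subset Q_j$ of positive measure. Their main result, \cite[Theorem 3.3.5]{CRS}, says that $M$ is bounded on $\Lo p$ if and only if $[u,w]_q<\infty$ for some $q<p$. Lerner and P\'erez (\cite{LP}) later expressed this condition through a generalized Boyd index.

The weak-type inequality $M:\Lo p\to\Lo{p,\infty}$ requires $[u,w]_p<\infty$, and for $p<1$ this is enough (\cite{CRS}). For $p>1$ the weak and the strong inequalities are equivalent. This is due to Agora, Antezana, Carro and Soria (\cite{AACS}) for $n=1$, and to Agora, Antezana and Carro (\cite{AAC}) for all $n$.

For $p=1$ the literature is not uniform. The introduction of \cite{AAC} lists the whole range $p\le1$ as settled in \cite{CRS}. However, the relevant result, \cite[Theorem 3.2.11]{CRS}, assumes $w\in B_1$, which is automatic only if $p<1$. The case $p=1$, $w\notin B_1$ is posed as open in \cite[Remark 3.4.10]{CRS}, where some special weights $w$ are treated. It is also listed as open in \cite[Remark 1.3]{ACS}, and \cite[Remark 1.3]{AACS} suggests that the condition $[u,w]_p<\infty$ is sufficient only for $p<1$. The difficulty is that $\Lo{1,\infty}$ is normable only when $w\in B_1$, so in general one cannot add up the estimates for the level sets of $f$.

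Our main result (Theorem~\ref{weak}) is that, for arbitrary weights,
$$
M:\Lo1\longrightarrow\Lo{1,\infty}\quad\iff\quad [u,w]_1<\infty .
$$
If $\|\cdot\|_{\Lo1}$ is a norm, that is, if $w$ is nonincreasing, we prove that
\begin{equation}\label{threehalves}
[u,w]_1\le\|M\|_{\Lo1\to\Lo{1,\infty}}\le C_n\,[u,w]_1^{3/2}.
\end{equation}
In the two classical cases the norm is comparable to $[u,w]_1$, and one could expect a linear bound in general. This is false: in every dimension the exponent $3/2$ cannot be lowered (Theorem~\ref{sharp}). Together with the results quoted above, Theorem~\ref{weak} solves \eqref{general} for all indices (Theorem~\ref{all}).

We also refine the strong-type theorem. The families in \eqref{families} can be replaced by one cube at a time, provided that at each scale an exceptional set is discarded (Theorem~\ref{strong}). The plain one-cube version of \eqref{families} is not sufficient, and on the line we determine exactly the weights $w$ for which it is (Theorem~\ref{onecube}).

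Section~\ref{se:gen} contains the auxiliary results. The strong-type inequality is studied in Section~\ref{se:strong} and the weak-type inequality in Section~\ref{se:weak}; these two sections are independent of each other. Section~\ref{se:appl} deals with \eqref{general} and with the Hilbert transform.

\medskip\noindent
{\bf Notation:} Cubes are open, with sides parallel to the axes, and $aQ$ is the cube concentric with $Q$ whose side is $a$ times that of $Q$. All sets are measurable. The weight $u$ is locally integrable in $\R^n$ and $u(E)=\int_Eu$. The weight $w\ge0$ is defined in $(0,\infty)$ and $W(t)=\int_0^tw<\infty$. We assume that $u>0$ a.e., $u(\R^n)=\infty$ and $W>0$ in $(0,\infty)$, since \eqref{general} forces these properties (\cite[Corollary 3.2.6 and Proposition 3.2.7]{CRS}). We put
\begin{align*}
\|f\|_{\Lo{p,r}}&=\Big(\int_0^\infty r\lambda^{r-1}W^{r/p}\big(u(\{|f|>\lambda\})\big)\,d\lambda\Big)^{1/r},\\
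\|f\|_{\Lo{p,\infty}}&=\sup_{\lambda>0}\lambda\,W^{1/p}\big(u(\{|f|>\lambda\})\big).
\end{align*}
These spaces increase with $r$. The space $\Lo p=\Lo{p,p}$ satisfies $\|f\|^p_{\Lo p}=\int_0^\infty (f_u^*)^pw$, where $f_u^*$ is the nonincreasing rearrangement with respect to $u$. We write $W\in\Delta_2$ if $W(2t)\le CW(t)$. We call $W$ quasi-concave if $W(t)/t$ is nonincreasing, as happens when $w$ is nonincreasing. The symbol $\lesssim$ denotes an inequality up to a constant. Results of \cite{CRS} are numbered as in its arXiv version.

\section{Some preliminary results}\label{se:gen}

As in \cite[Theorem 3.2.4]{CRS}, $[u,w]_q$ is also the best constant in
\begin{equation}\label{restricted}
W\big(u(\{M\chi_E>\lambda\})\big)\le C\lambda^{-q}\,W(u(E)),\qquad E\subset\R^n,\quad 0<\lambda<1.
\end{equation}
Indeed, $\{M\chi_E>\lambda\}$ is the union of the cubes with $|E\cap Q|>\lambda|Q|$, and each of its compact subsets is covered by finitely many of them. If $a>0$ and $w_a$ is the weight with primitive $W^a$, then
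\begin{equation}\label{rescale}
\Lambda_u^{ap,r}(w_a)=\Lo{p,r},\qquad [u,w_a]_{aq}=[u,w]_q^a .
\end{equation}
We shall use Lyapunov's convexity theorem (\cite[Theorem 5.5]{Ru}) in the following form. Given finitely many finite nonatomic measures $\mu_i$ on $E$ and $0<\theta\le1$, there is $F\subset E$ with $\mu_i(F)=\theta\mu_i(E)$ for every $i$.

The first lemma reduces the endpoint problem to quasi-concave functions $W$.

\begin{lemma}\label{minorant}
Let $A=[u,w]_1<\infty$ and $\widetilde W(t)=\inf_{0<\theta\le1}W(\theta t)/\theta$. Then $\widetilde W$ is quasi-concave, it is the primitive of a weight $\tilde w$, and
$$
\widetilde W\le W\le A\widetilde W,\qquad [u,\tilde w]_1\le A .
$$
\end{lemma}

\begin{proof}
The function $\widetilde W$ is nondecreasing, $\widetilde W\le W$, and $\widetilde W(t)/t=\inf_{s\le t}W(s)/s$ is nonincreasing. So $\widetilde W$ is locally Lipschitz in $(0,\infty)$ and $\widetilde W(0+)=0$.

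Let $E_j\subset Q_j$ with $|E_j|\ge\lambda|Q_j|$, let $E=\bigcup_jE_j$, and let $0<\theta\le1$. Choose $F\subset E$ with $u(F)=\theta u(E)$ and $|F\cap E_j|=\theta|E_j|$ for all $j$. Applying \eqref{families} to the sets $F\cap E_j$ and taking the infimum in $\theta$, we get
$$
W\Big(u\Big(\bigcup_jQ_j\Big)\Big)\le A\lambda^{-1}\widetilde W(u(E)).
$$
Hence $[u,\tilde w]_1\le A$. The case of one cube with $E=Q$ gives $W\le A\widetilde W$, because $u(Q)$ takes all positive values.
\end{proof}

By \eqref{rescale}, it follows that for every $q>0$
\begin{equation}\label{growth}
W(t)\le[u,w]_q\,(t/x)^q\,W(x),\qquad 0<x\le t .
\end{equation}
In particular $W\in\Delta_2$ if $[u,w]_q<\infty$.

The next two lemmas are standard. The first is close to the lemma of Hunt and Kurtz used in \cite[Lemma 3.3.2]{CRS}.

\begin{lemma}\label{enlarge}
If $Q$ is a cube, $E\subset\R^n$ and $0<\theta\le1$, then
$$
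\big|Q\cap\{M\chi_E>2^{-n}\theta\}\big|\ge\min\big(|Q|,\,|E\cap Q|/\theta\big).
$$
\end{lemma}

\begin{proof}
If $|E\cap Q|>2^{-n}\theta|Q|$, the level set contains $Q$. Otherwise, the Calder\'on--Zygmund decomposition gives disjoint cubes $P_i\subset Q$ that cover almost all of $E\cap Q$ and satisfy $2^{-n}\theta|P_i|<|E\cap P_i|\le\theta|P_i|$. They lie in the level set, and $\sum_i|P_i|\ge|E\cap Q|/\theta$.
\end{proof}

\begin{lemma}\label{cover}
There is a constant $N_n\ge1$ with the following property. If $K\subset\{Mf>2^n\lambda\}$ is compact, there is a finite family of disjoint cubes $Q_j$ with $\int_{Q_j}|f|>\lambda|Q_j|$ and $u(K)\le N_n\sum_ju(Q_j)$.
\end{lemma}

\begin{proof}
Each point of $K$ is the center of a cube on which the average of $|f|$ exceeds $\lambda$. By Besicovitch's theorem (\cite[Chapter I]{Gu}), $K$ is covered, up to a null set, by $c_n$ countable families of such cubes, each family being disjoint. One of them has total $u$-measure at least $u(K)/c_n$. Take a large finite part of it, and $N_n=2c_n$.
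\end{proof}

\section{Strong-type boundedness and single cubes}\label{se:strong}

In this section we ask how far \eqref{families} is from a condition of Muckenhoupt type, which involves one cube at a time.

\begin{theorem}\label{strong}
If $0<p<\infty$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $M:\Lo p\to\Lo p$.
\item[(ii)] $W\in\Delta_2$, and there are $q\in(0,p)$ and $C>0$ such that, for each $t>0$, there is a set $\Omega_t$ with $u(\Omega_t)\le t/2$ and
\begin{equation}\label{offset}
\Big(\frac{|E|}{|Q|}\Big)^qW(t)\le C\,W\Big(t\,\frac{u(E)}{u(Q)}\Big),\qquad E\subset Q,
\end{equation}
for every cube $Q\not\subset\Omega_t$ with $u(Q)\le t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). By \cite[Theorem 3.3.5]{CRS}, $A=[u,w]_s<\infty$ for some $s<p$, so $W\in\Delta_2$. Fix $q\in(s,p)$, and let $\delta>0$ be small, depending only on $A,s,q,n$. For $k\ge1$, let $\mathcal B_k$ be the family of cubes $Q$ with $u(Q)\le t$ that contain a set $E$ such that
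$$
|E|\ge2^{-k}|Q|,\qquad W\big(t\,u(E)/u(Q)\big)\le\delta2^{-kq}W(t).
$$
Take finitely many disjoint cubes $Q_j\in\mathcal B_k$, with corresponding sets $E_j$, and put $m=\sum_ju(Q_j)$ and $\gamma=\max_ju(E_j)/u(Q_j)$. If $m\le2t$, then \eqref{families} and \eqref{growth} give
\begin{equation}\label{smallmass}
W(m)\le A2^{ks}W(2\gamma t)\le 2^sA^2\delta\,2^{-k(q-s)}W(t).
\end{equation}
For small $\delta$ this forces $m<t$. A family with $m>2t$ would contain a subfamily with $t\le m\le 2t$. Therefore \eqref{smallmass} holds for every finite disjoint subfamily of $\mathcal B_k$.

Let $O_k$ be the union of the cubes of $\mathcal B_k$. By Vitali's lemma, each compact subset of $O_k$ is covered by the cubes $3Q_j$ of such a subfamily, and $W(u(\bigcup_j3Q_j))\le3^{ns}AW(m)$. Hence
$$
W(u(O_k))\lesssim\delta2^{-k(q-s)}W(t).
$$
For small $\delta$ we get $u(O_k)<t$, and then $(u(O_k)/t)^s\lesssim\delta2^{-k(q-s)}$ by \eqref{growth}. So $\Omega_t=\bigcup_kO_k$ satisfies $u(\Omega_t)\le t/2$ if $\delta$ is small enough.

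Now let $Q\not\subset\Omega_t$ with $u(Q)\le t$, and let $E\subset Q$ with $2^{-k}\le|E|/|Q|\le2^{1-k}$. Since $Q\notin\mathcal B_k$, \eqref{offset} holds with $C=2^q/\delta$.

(ii) $\Rightarrow$ (i). Let $K\subset\{M\chi_E>\lambda\}$ be compact, with $u(K)>0$. Lemma~\ref{cover} gives disjoint cubes with $|E\cap Q_j|>2^{-n}\lambda|Q_j|$ and $u(K)\le N_nt$, where $t=\sum_ju(Q_j)$. Those not contained in $\Omega_t$ have total $u$-measure at least $t/2$, so one of them satisfies $u(E\cap Q_j)/u(Q_j)\le2u(E)/t$. By \eqref{offset},
$$
(2^{-n}\lambda)^qW(t)\le CW(2u(E)).
$$
Since $W\in\Delta_2$, this gives \eqref{restricted}, and (i) follows from \cite[Theorem 3.3.5]{CRS}.
\end{proof}

\begin{remark}
If $w=1$, the parameter $t$ cancels in \eqref{offset}, and we recover a familiar form of the $A_p$ condition. If $u=1$, we recover the growth condition on $W$ that describes $B_p$. In general, the choice $t=u(Q)$ gives
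\begin{equation}\label{single}
W(u(Q))\le C\Big(\frac{|Q|}{|E|}\Big)^qW(u(E)),\qquad E\subset Q,
\end{equation}
for every cube $Q$. This is \eqref{families} for one cube.
\end{remark}

To decide when \eqref{single} is enough, we need a weight on the line for which it is extremal.

\begin{lemma}\label{model}
Suppose that $\omega(y)=\log W(e^y)$ is of class $C^1$, that $0<\omega'\le q/2$, and that $\log\omega'$ is Lipschitz with constant $1/2$. Put $U(x)=W^{-1}(x^q)$ and $g=U'$ if $x^q<W(\infty)$, and $U=g=\infty$ for larger $x$. Then $g$ is nondecreasing in $(0,\infty)$. Moreover, $v(x)=g(|x|)$ satisfies \eqref{single} for all intervals $Q\subset\R$ and all $E\subset Q$ with $v(E)<\infty$, with a constant depending only on $q$.
\end{lemma}

\begin{proof}
Note that $W(r)/W(t)\le(r/t)^{q/2}$ for $t\le r$, and that $W(U(x))\le x^q$ for all $x$. If $y=\log U(x)$ is finite, then $\omega(y)=q\log x$, and so
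$$
\log g(x)=\log q+y-\omega(y)/q-\log\omega'(y).
$$
The right hand side is nondecreasing in $y$ and Lipschitz with constant $3/2$. Thus $g$ is nondecreasing, and $g(x')\le3g(x)$ whenever $U(x')\le2U(x)$.

If $0\in Q$, then $v(Q)\le2U(|Q|)$ and $v(E)\ge U(|E|/2)$, which gives \eqref{single}. Otherwise we may assume that $Q=(x_1,x_2)$ with $x_1\ge0$ and, since $g$ is nondecreasing, that $E=(x_1,x_3)$. There are three cases.

If $U(x_2)\le2U(x_1)$, then $v(Q)/v(E)\le3|Q|/|E|$, and \eqref{single} follows.

If $U(x_3)\ge2U(x_1)$, then $v(E)\ge U(x_3)/2$. Hence
$$
\frac{W(v(Q))}{W(v(E))}\le2^{q/2}\Big(\frac{x_2}{x_3}\Big)^q\le2^{q/2}\Big(\frac{|Q|}{|E|}\Big)^q.
$$

In the remaining case there is $x^*\in(x_3,x_2)$ with $U(x^*)=2U(x_1)$. We apply the first case to $E\subset(x_1,x^*)$ and the second to $(x_1,x^*)\subset Q$.
\end{proof}

Condition (i) below is the case of equal summands of the sufficient condition in \cite[Remark 3.3.6]{CRS}. The new part of the theorem is its necessity.

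\begin{theorem}\label{onecube}
Let $W\in\Delta_2$, and consider the following statements:
\begin{enumerate}
\item[(i)] For every $\alpha>1$ there is $C_\alpha$ such that
$$
\frac{W(Nr)}{W(Nt)}\le C_\alpha\Big(\frac{W(r)}{W(t)}\Big)^\alpha,\qquad 0<t\le r,\quad N\ge1 .
$$
\item[(ii)] For every $u$ and every $p$, if \eqref{single} holds for some $q<p$, then $M$ is bounded on $\Lo p$.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)}. If $n=1$, the two statements are equivalent.
\end{theorem}

\begin{proof}
Assume (i) and \eqref{single}. Applying (i) to the pair $u(E)\le u(Q)$ with $N=t/u(Q)$, we get \eqref{offset} with exponent $\alpha q$ and $\Omega_t=\emptyset$. It suffices to choose $\alpha<p/q$.

Now let $n=1$, and suppose that (i) fails for some $\alpha$. Both statements are unchanged if $W$ is replaced by a comparable function. The function $\omega(y)=\log W(e^y)$ is nondecreasing and nonconstant, and has bounded increments on unit intervals. Its convolution with $\frac14e^{-|y|/2}$ therefore differs from it by a bounded function, and satisfies the hypotheses of Lemma~\ref{model} for some $q$. So we may assume that $W$ itself satisfies them. Since $W\in\Delta_2$, there are $t_k\le r_k$ and positive integers $N_k$ with
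\begin{equation}\label{fail}
\frac{W(N_kr_k)}{W(N_kt_k)}\ge k\Big(\frac{W(r_k)}{W(t_k)}\Big)^\alpha,\qquad k=1,2,\dots
\end{equation}

Put $x_r=W(r)^{1/q}$. A \emph{well of size $r$} is an interval $H=(c-x_r/\delta,c+x_r/\delta)$, where $\delta=1/g(x_r)$, together with the function $v_H(x)=\delta g(\delta|x-c|)$. We have $v_H\le1$ in $H$ and $v_H\ge1$ outside $H$. Also, $v_H$ satisfies \eqref{single} with the constant of Lemma~\ref{model}, and
\begin{equation}\label{wellmass}
v_H\big((c,c+x_t/\delta)\big)=t,\qquad 0<t\le r .
\end{equation}
Place, from left to right, a sequence of wells $H_1,H_2,\dots$ that includes $N_k$ wells of size $r_k$ for each $k$, in such a way that
$$
\operatorname{dist}(H_{i-1},H_i)\ge 1+\max_{l\le i}\frac{4i^2|H_l|^2}{v_{H_l}(H_l)}.
$$
Let $u=v_{H_i}$ in $H_i$, and $u=1$ elsewhere. Then $u\le\min(1,v_{H_i})$ in $\R$ for every $i$.

We check \eqref{single} for $u$. If half of $E$ lies outside the wells, then $u(Q)\le|Q|$ and $u(E)\ge|E|/2$, which is enough. Suppose that half of $E$ lies in the wells. If $Q$ meets only one well $H$, we apply \eqref{single} for $v_H$ to the set $E\cap H$. If $Q$ meets several wells, let $H_i$ be the last one, and choose $l\le i$ with $|E\cap H_l|\ge|E|/(2i)$. Then $|Q|\ge4i^2|H_l|^2/u(H_l)\ge u(H_l)$, and
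\begin{align*}
W(u(Q))&\le\Big(\frac{|Q|}{u(H_l)}\Big)^{q/2}W(u(H_l))\\
&\lesssim\Big(\frac{|Q|}{u(H_l)}\Big)^{q/2}\Big(\frac{2i|H_l|}{|E|}\Big)^qW(u(E))\le\Big(\frac{|Q|}{|E|}\Big)^qW(u(E)).
\end{align*}

On the other hand, in each of the $N_k$ wells of size $r_k$ take the intervals $E_j\subset Q_j$ given by \eqref{wellmass} with $t=t_k$ and $t=r_k$. Then $(|Q_j|/|E_j|)^q=W(r_k)/W(t_k)$, and \eqref{fail} gives $[u,w]_{\alpha q}\ge k$ for every $k$. So $M$ is not bounded on $\Lo{\alpha q}$, and (ii) fails.
\end{proof}

For example, $W(t)=\max(t,t^2)$ does not satisfy (i), as the choice $r=1$, $N=1/t$ shows. Thus \eqref{families} cannot be reduced to \eqref{single} even for this weight.

\section{Weak-type inequality at the endpoint}\label{se:weak}

The main step is the following. From any disjoint family of cubes we can extract half of the $u$-measure, independently of $E$, so that the densities of $E$ satisfy an $L^1$ estimate.

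\begin{proposition}\label{half}
Let $W$ be quasi-concave and $A=[u,w]_1<\infty$. Let $(Q_j)$ be a finite family of disjoint cubes and $m=\sum_ju(Q_j)$. Then there is a set of indices $\mathcal G$ with $\sum_{j\in\mathcal G}u(Q_j)\ge m/2$ such that, for every $E\subset\R^n$,
\begin{equation}\label{average}
\frac1m\sum_{j\in\mathcal G}u(Q_j)\frac{|E\cap Q_j|}{|Q_j|}\le C_nA^{3/2}\,\frac{W(u(E))}{W(m)} .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $u$ by $u/m$ and $W(t)$ by $W(mt)/W(m)$, we may assume that $m=W(1)=1$. Write $m_j=u(Q_j)$, and $m(S)=\sum_{j\in S}m_j$ for a set of indices $S$. Put
$$
\kappa(t)=W(t)/t,\qquad B=16A^{1/2}\ge16 .
$$
The function $\kappa$ is continuous and nonincreasing, $\kappa(1)=1$, and $\kappa(t/L)\le L\kappa(t)$ for $L\ge1$. For $k\ge0$ let
$$
\tau_k=\sup\{t\in(0,1]:\kappa(t)\ge B^k\},
$$
with $\sup\emptyset=0$. Then $\tau_0=1$. If $\tau_k>0$, then $\kappa(\tau_k)=B^k$, and so $\tau_k\le B^{-k}$.

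\smallskip
\emph{Step 1: choice of $\mathcal G$.} Call a pair of integers $k\ge0$, $L\ge1$ admissible if the set
$$
\{t\in(0,\tau_k]:\ \kappa(t/L)\ge B\kappa(t)\}
$$
is not empty. In this case $L\ge B$, and the set has a largest element $t_{k,L}$. For an admissible pair put
\begin{equation}\label{param}
t=t_{k,L},\qquad a=L^2t/\tau_k,\qquad \gamma=4AB^{-k}\kappa(t).
\end{equation}
Say that $j$ is $(k,L)$-bad if $m_j\le\tau_k$ and there is $F_j\subset Q_j$ with $u(F_j)\le am_j$ and $|F_j|\ge\gamma a|Q_j|$.

We claim that the set $S$ of $(k,L)$-bad indices satisfies $m(S)<\tau_k/L^2$. If not, by adding indices one at a time we find $S'\subset S$ such that $\beta=m(S')$ lies in $[\tau_k/L^2,2\tau_k]$. Inequality \eqref{families} for the sets $F_j$, $j\in S'$, gives $\gamma aW(\beta)\le AW(a\beta)$. Since $a\beta\ge t$, this implies
$$
\gamma\kappa(\beta)\le A\kappa(a\beta)\le A\kappa(t).
$$
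But $\kappa(\beta)\ge\kappa(2\tau_k)\ge B^k/2$, so $\gamma\le\gamma/2$, a contradiction.

Let $\mathcal G$ be the set of indices that are not bad for any admissible pair. Then
$$
1-m(\mathcal G)\le\sum_{k\ge0}B^{-k}\sum_{L\ge16}L^{-2}<\frac12 .
$$
Moreover, if $(k,L)$ is admissible, $j\in\mathcal G$ and $m_j\le\tau_k$, then
\begin{equation}\label{linear}
u(G)\ge m_j\Big(\frac{|G|}{\gamma|Q_j|}-a\Big),\qquad G\subset Q_j .
\end{equation}
This is trivial if $|G|\le\gamma a|Q_j|$. Otherwise choose $F\subset G$ with $|F|=\gamma a|Q_j|$ and $u(F)/u(G)=|F|/|G|$. As $j$ is not bad, $u(F)>am_j$. Hence $u(G)>m_j|G|/(\gamma|Q_j|)$.

\smallskip
\emph{Step 2: grouping the cubes.} We may assume that $E\subset\bigcup_jQ_j$ and $e=u(E)>0$. Put $\lambda_j=|E\cap Q_j|/|Q_j|$. A \emph{class} is a nonempty set of the form
$$
S=\{j\in\mathcal G:\ 2^{-i}\le\lambda_j<2^{1-i}\},\qquad i\ge0,
$$
and we write $\lambda(S)=2^{-i}$. For each integer $\nu\ge0$, among the classes with $2^{-\nu-1}<m(S)\le2^{-\nu}$ we keep only the one with the largest $\lambda(S)$. Summing a geometric series for each $\nu$, we get
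$$
\sum_{j\in\mathcal G}m_j\lambda_j\le8\sum_{S\text{ kept}}\lambda(S)m(S)=8\sum_{k\ge0}X_k ,
$$
where $X_k$ collects the kept classes with $\tau_{k+1}<m(S)\le\tau_k$. So it is enough to prove that
\begin{equation}\label{block}
X_k\le C_nA^{3/2}B^{-k}W(e).
\end{equation}

Fix $k$, and list the classes that occur in $X_k$ as $S_1,S_2,\dots$, in decreasing order of $m(S_l)$. They correspond to different values of $\nu$, so
\begin{equation}\label{geometric}
m(S_l)\le2^{2-l}\tau_k .
\end{equation}
If $e\ge\tau_k$, then $X_k\le4\tau_k=4B^{-k}W(\tau_k)\le4B^{-k}W(e)$. Assume from now on that $e<\tau_k$. Let $L$ be the least integer such that $(k,L)$ is admissible and $t_{k,L}\ge e$, with $L=\infty$ if there is none. Then
\begin{equation}\label{nodrop}
\kappa(e/N)<B\kappa(e)\qquad\text{for all integers }1\le N<L .
\end{equation}

\smallskip
\emph{Step 3: the classes with $l<L$.} Suppose that there are $N\ge1$ of them, and let $e_l=\sum_{j\in S_l}u(E\cap Q_j)$, so that $\sum_le_l\le e$. By \eqref{families} and quasi-concavity,
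$$
B^k\lambda(S_l)m(S_l)\le\lambda(S_l)W(m(S_l))\le AW(e_l)\le AW(e/N)\Big(1+\frac{Ne_l}{e}\Big).
$$
Adding these inequalities and using \eqref{nodrop}, we obtain
\begin{equation}\label{first}
\sum_{l<L}\lambda(S_l)m(S_l)\le2AB^{-k}e\,\kappa(e/N)\le2AB\cdot B^{-k}W(e).
\end{equation}

\smallskip
\emph{Step 4: the classes with $l\ge L$.} Suppose that there is at least one, and put $Y=\sum_{l\ge L}\lambda(S_l)m(S_l)$. Let $t,a,\gamma$ be as in \eqref{param}, and let $\sigma=t/L$. Since $\kappa(\sigma)\ge B\kappa(t)\ge B^{k+1}$, we have
\begin{equation}\label{sigma}
\sigma\le\tau_{k+1}<m(S_l)\qquad\text{for every }l .
\end{equation}
By \eqref{geometric} and $L\ge16$,
$$
a\sum_{l\ge L}m(S_l)\le8L^22^{-L}t\le\sigma .
$$
Every index $j$ in these classes has $m_j\le\tau_k$. Adding the inequalities \eqref{linear} therefore gives, for any set $G$,
\begin{equation}\label{summed}
u(G)\ge\frac1\gamma\sum_{l\ge L}\sum_{j\in S_l}m_j\frac{|G\cap Q_j|}{|Q_j|}-\sigma .
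\end{equation}

Put $\theta=Y/(2\gamma\sigma)$. If $\theta\ge1$, then \eqref{summed} with $G=E$ gives $e\ge Y/\gamma-\sigma\ge Y/(2\gamma)$. Since $t\ge e$,
\begin{equation}\label{second}
Y\le8AB^{-k}\kappa(t)\,e\le8A\cdot B^{-k}W(e).
\end{equation}

If $\theta<1$, let $G=\{M\chi_E>2^{-n}\theta\}$. We claim that $u(G)\ge\sigma$. If $\lambda(S_l)\ge\theta$ for some $l\ge L$, then $G$ contains the cubes of $S_l$, and the claim follows from \eqref{sigma}. Otherwise, Lemma~\ref{enlarge} gives $|G\cap Q_j|\ge\lambda(S_l)|Q_j|/\theta$ for $j\in S_l$, $l\ge L$, and \eqref{summed} gives $u(G)\ge Y/(\gamma\theta)-\sigma=\sigma$.

By the claim and \eqref{restricted}, $\theta W(\sigma)\le2^nAW(e)$. Consequently
\begin{equation}\label{third}
Y=2\gamma\,\frac{\theta W(\sigma)}{\kappa(\sigma)}\le2^{n+3}A^2B^{-k}\frac{\kappa(t)}{\kappa(\sigma)}W(e)\le2^{n+3}\frac{A^2}{B}\cdot B^{-k}W(e).
\end{equation}
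Both $AB$ and $A^2/B$ are constant multiples of $A^{3/2}$. So \eqref{first}, \eqref{second} and \eqref{third} prove \eqref{block}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{weak}
For arbitrary weights $u$ and $w$, the boundedness $M:\Lo1\to\Lo{1,\infty}$ holds if and only if $[u,w]_1<\infty$. Its norm $\|M\|$ satisfies
$$
[u,w]_1\le\|M\|\le C_n[u,w]_1^{5/2}.
$$
If $W$ is quasi-concave, and in particular if $w$ is nonincreasing, then
$$
\|M\|\le C_n[u,w]_1^{3/2}.
$$
\end{theorem}

\begin{proof}
The lower bound follows from \eqref{restricted}. Let $A=[u,w]_1<\infty$, and suppose first that $W$ is quasi-concave. Let $K\subset\{Mf>2^n\lambda\}$ be compact, with $u(K)>0$. Take the cubes $Q_j$ of Lemma~\ref{cover}, and let $m$ and $\mathcal G$ be as in Proposition~\ref{half}. Applying \eqref{average} to the level sets of $f$, we get
\begin{align*}
\frac\lambda2&\le\frac1m\sum_{j\in\mathcal G}\frac{u(Q_j)}{|Q_j|}\int_{Q_j}|f|
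=\int_0^\infty\frac1m\sum_{j\in\mathcal G}u(Q_j)\frac{|\{|f|>s\}\cap Q_j|}{|Q_j|}\,ds\\
&\le C_nA^{3/2}\,\frac{\|f\|_{\Lo1}}{W(m)} .
\end{align*}
Since $W(u(K))\le W(N_nm)\le N_nW(m)$, taking the supremum in $K$ and $\lambda$ proves the last assertion. For general $W$ we apply this to the weight $\tilde w$ of Lemma~\ref{minorant}:
$$
\|Mf\|_{\Lo{1,\infty}}\le A\|Mf\|_{\Lambda_u^{1,\infty}(\tilde w)}\le C_nA^{5/2}\|f\|_{\Lambda^1_u(\tilde w)}\le C_nA^{5/2}\|f\|_{\Lo1}.\qedhere
$$
\end{proof}

Condition (vi) of \cite[Theorem 3.3.5]{CRS} is a pointwise estimate for $(M\chi_E)_u^*$. The next corollary extends it to all functions, with no loss in the exponent $q$.

\begin{corollary}\label{pointwise}
If $0<q<\infty$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $[u,w]_q<\infty$.
\item[(ii)] $M:\Lo{q,1}\to\Lo{q,\infty}$.
\item[(iii)] $\displaystyle (Mf)^*_u(t)\le\frac{C}{W^{1/q}(t)}\int_0^tf_u^*\,d(W^{1/q})$ for every $f$ and every $t>0$.
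\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{rescale} we may assume that $q=1$. Then (i) $\Leftrightarrow$ (ii) is Theorem~\ref{weak}, and (ii) $\Leftrightarrow$ (iii) is the case $p=1$ of \cite[Theorem 3.2.2]{CRS}.
\end{proof}

We now show that \eqref{threehalves} cannot be improved. The example uses cyclic permutations of the sequence $1,\frac12,\frac13,\dots$, as in the usual proof that weak $L^1$ is not normable.

\begin{theorem}\label{sharp}
For every $n\ge1$ and every integer $b\ge2$ there are a weight $u$ in $\R^n$ and a nonincreasing weight $w$ such that
$$
[u,w]_1\le C_nb^2,\qquad \|M\|_{\Lo1\to\Lo{1,\infty}}\ge c_nb^3 .
$$
In particular, the exponent $3/2$ in \eqref{threehalves} is optimal.
\end{theorem}

\begin{proof}
The implicit constants depend only on $n$.

\smallskip
\emph{Step 1: the weights.} Let $J=2^b$ and $h=\sum_{\rho=1}^J1/\rho$, so that $b/2\le h\le2b$. Put $v_r=(4^nJ)^{-r}$ for $1\le r\le J$, and $v_r=0$ for $r>J$. Define
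\begin{equation}\label{defW}
W(t)=\min_{0\le r\le J}\big(b^rt+v_{r+1}/b\big).
\end{equation}
This function is concave and increasing, $W(0)=0$, and $W(t)\ge t$.

Take cubes $Q_1,\dots,Q_J$ of side $1$, at mutual distance at least $bJ$ in the maximum norm. For $r\ge1$, let $P_{j,r}$ be the cube concentric with $Q_j$ of volume $v_r$ (empty if $r>J$). Thus $P_{j,1}\subset\frac14Q_j$ and $P_{j,r+1}\subset\frac14P_{j,r}$. Let $\rho(j,r)\in\{1,\dots,J\}$ be congruent to $j+r$ modulo $J$, and choose sets
$$
S_{j,r}\subset\tfrac12P_{j,r}\setminus P_{j,r+1},\qquad |S_{j,r}|=\frac{4^{-n}v_r}{\rho(j,r)} .
$$
Put $Z_j=Q_j\setminus\frac12Q_j$. Let $Z$, $P_r$, $S_r$ be the unions over $j$ of $Z_j$, $P_{j,r}$, $S_{j,r}$, and let $P_0=\R^n$. Define
$$
u=\begin{cases}
b&\text{in }Z,\\
b^{-r-1}&\text{in }S_r,\quad 1\le r\le J,\\
b^{-r}&\text{in the rest of }P_r\setminus P_{r+1},\quad 0\le r\le J.
\end{cases}
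$$

We shall need the following estimate: if $1\le k\le J$ and $Q$ is a cube with $|Q|\le4^{-n}v_k$, then
\begin{equation}\label{osc}
\sup_Qu\le b^{-k}+b^2\inf_Qu .
\end{equation}
To see this, let $r$ be the largest index with $Q\subset P_r$. If $r\ge k$, then $u\le b^{-k}$ in $Q$. If $r<k$, then $Q$ meets no cube $\frac12P_{j,r+1}$, since otherwise it would lie in $P_{j,r+1}$. Hence $b^{-r-1}\le u\le b^{1-r}$ in $Q$.

\smallskip
\emph{Step 2: the lower bound.} Let $f=\sum_{r=1}^Jv_r^{-1}\chi_{S_r}$. We have $u(S_r)=4^{-n}hb^{-r-1}v_r\le b^{-r}v_r$. Using the index $r-1$ in \eqref{defW}, we get $W(u(S_r))\le2v_r/b$. Since $\|\cdot\|_{\Lo1}$ is a norm,
$$
\|f\|_{\Lo1}\le2J/b .
$$
On the other hand, $\int_{Q_j}f=4^{-n}h\gtrsim b$ for every $j$, and $W(u(\bigcup_jQ_j))\ge u(Z)\ge bJ/2$. So $\|Mf\|_{\Lo{1,\infty}}\gtrsim b^2J$, and $\|M\|\gtrsim b^3$.

\smallskip
\emph{Step 3: the upper bound.} Let $0<e=u(E)<\infty$, $0<\lambda<1$, and
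$$
\Omega=\{M\chi_E>\lambda\},\qquad y=5b^2W(e)/\lambda .
$$
By \eqref{restricted}, we have to prove that $W(u(\Omega))\lesssim y$.

Choose $r$ with $W(e)=b^re+v_{r+1}/b$. Put $D_j=S_{j,r+1}\cup P_{j,r+2}$ and $E'=E\setminus\bigcup_jD_j$. We have $u\ge b^{-r-1}$ outside $\bigcup_jD_j$, and $v_{r+2}\le v_{r+1}/J$. Therefore
\begin{equation}\label{pieces}
|E'|\le b^{r+1}e\le bW(e),\qquad |D_j|\le\frac{2v_{r+1}}{\rho(j,r+1)}\le\frac{2bW(e)}{\rho(j,r+1)} .
\end{equation}
It follows that $|E|\le(1+2h)bW(e)\le\lambda y$. Thus $|\Omega|\le3^ny$, and every cube $R$ with $|E\cap R|>\lambda|R|$ has $|R|<y$.

Suppose first that $y\le12^{-n}v_1$, and let $k$ be the largest index with $y\le12^{-n}v_k$. Then $v_{k+1}\le12^ny$. Also $k\le r$, because $v_k\ge y>v_{r+1}$. A compact subset of $\Omega$ is covered by cubes $3R_i$, where the $R_i$ are disjoint and $|E\cap R_i|>\lambda|R_i|$. By \eqref{osc},
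$$
u(3R_i)\le3^n\lambda^{-1}\big(b^{-k}|E\cap R_i|+b^2u(E\cap R_i)\big).
$$
Adding these inequalities and using $b^ke\le b^re\le W(e)$, we get $b^ku(\Omega)\lesssim y$. Hence $W(u(\Omega))\le b^ku(\Omega)+v_{k+1}\lesssim y$.

Suppose now that $y>12^{-n}v_1$. Since
$$
W(u(\Omega))\le u(\Omega)+v_1\le|\Omega|+b|\Omega\cap Z|+12^ny,
$$
it remains to show that $|\Omega\cap Z|\lesssim y/b$. This is clear if $y\ge bJ$, because $|Z|\le J$. Let $y<bJ$, and put $\Omega'=\{M\chi_{E'}>\lambda/2\}$. By \eqref{pieces}, $|\Omega'|\lesssim y/b$.

If $Z_j$ contains a point of $\Omega\setminus\Omega'$, that point lies in a cube $R$ with $|E\cap R|>\lambda|R|$ and $|E'\cap R|\le\lambda|R|/2$. As $|R|<bJ$, this cube meets no $Q_i$ other than $Q_j$, and so $|D_j\cap R|>\lambda|R|/2$. In particular $R$ meets both $Z_j$ and $\frac14Q_j$, so $|R|\ge8^{-n}$ and $|D_j|>8^{-n}\lambda/2$. By \eqref{pieces}, $\rho(j,r+1)\le8^ny/b$. This happens for at most $8^ny/b$ indices $j$. Since $|Z_j|\le1$, we conclude that $|\Omega\cap Z|\le|\Omega'|+8^ny/b\lesssim y/b$.
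\end{proof}

\section{Applications}\label{se:appl}

We can now solve \eqref{general} for all indices. The case $r=s=p$ is \cite[Theorem 3.3.5]{CRS}. The new case is $r=1$, $s=\infty$; the others follow from \cite{CRS} and \cite{AAC}.

\begin{theorem}\label{all}
Let $0<p<\infty$ and $0<r,s\le\infty$, and consider the boundedness $M:\Lo{p,r}\to\Lo{p,s}$.
\begin{enumerate}
\item[(a)] If $s<r$, it never holds.
\item[(b)] If $r\le1$ and $s=\infty$, it holds if and only if $[u,w]_p<\infty$.
\item[(c)] In all other cases, it holds if and only if $[u,w]_q<\infty$ for some $q<p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $r<\infty$ this is \cite[Proposition 3.2.9]{CRS}. The case $r=\infty$ follows from the inclusion $\Lo{p,2s}\subset\Lo{p,\infty}$.

(b) The necessity follows from \eqref{restricted}. The sufficiency follows from Corollary~\ref{pointwise} and the inclusion $\Lo{p,r}\subset\Lo{p,1}$.

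(c) If $[u,w]_q<\infty$, then $W\in\Delta_2$, and by \cite[Theorem 3.2.10]{CRS} $M$ is bounded on $\Lo{p,r}$ for all $p>q$ and all $r$. This gives the sufficiency, since $r\le s$.

For the necessity, suppose first that $s<\infty$. By \cite[Theorem 3.3.3]{CRS}, the estimate $\|M\chi_E\|_{\Lo{p,s}}\lesssim\|\chi_E\|_{\Lo p}$ implies that $M$ is bounded on $\Lo q$ for some $q<p$. Hence $[u,w]_q<\infty$.

If $s=\infty$ and $r>1$, take $r_0\in(1,r)$ and $a=r_0/p$. By \eqref{rescale}, $M:\Lambda_u^{r_0}(w_a)\to\Lambda_u^{r_0,\infty}(w_a)$. Since $r_0>1$, \cite[Theorem 1.2]{AAC} gives $[u,w_a]_{q_0}<\infty$ for some $q_0<r_0$. Then $[u,w]_{q_0/a}<\infty$, and $q_0/a<p$.
\end{proof}

Let $n=1$ and let $H$ be the Hilbert transform. Recall that $w\in B^*_\infty$ means that $\int_0^tW(x)\,dx/x\le CW(t)$ for all $t>0$. By \cite[Theorem 1.1]{ACS}, $H:\Lo p\to\Lo{p,\infty}$ holds if and only if $u\in A_\infty$, $w\in B^*_\infty$ and $M:\Lo p\to\Lo{p,\infty}$. Theorem~\ref{weak} makes this criterion explicit for $p=1$.

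\begin{corollary}
The boundedness $H:\Lo1\to\Lo{1,\infty}$ holds if and only if $u\in A_\infty$, $w\in B_\infty^*$ and $[u,w]_1<\infty$.
\end{corollary}

\begin{remark}
Two points are left open. If $W$ is not assumed to be quasi-concave, we only know that the best exponent in Theorem~\ref{weak} lies between $3/2$ and $5/2$. In Theorem~\ref{onecube}, the necessity of (i) has been proved only for $n=1$.
\end{remark}

\end{document}
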